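\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CL#1{\left\lceil#1\right\rceil}
\def\FL#1{\left\lfloor#1\right\rfloor}

\begin{document}

\title{On three extremal problems for bar visibility and thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it bar visibility number} $b(G)$ of a graph or digraph $G$ is the least
$t$ such that the edges of $G$ can be realized as the vertical visibilities
among horizontal bars in the plane, using at most $t$ bars per vertex.
Chang, Hutchinson, Jacobson, Lehel, and West conjectured that
$b(G)\le\lceil n/6\rceil$ for every graph with $n\ge7$ vertices.  We prove this
for all sufficiently large $n$.  For the transitive tournament $T_n$, we prove
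$b(T_n)=(\frac{3-\sqrt7}{2}+o(1))n$.  For the related parameter of thickness,
we prove that every graph with thickness $t$ is $(6t-1)$-colorable when $t$ is
large.  This improves the bound $6t$ from Euler's Formula in the $t$-layer
version of Ringel's Earth--Moon problem and is within $1$ of the optimum.
\end{abstract}

\section{Introduction}

Visibility representations encode the edges of a graph by lines of sight among
geometric objects.  Here the objects are disjoint horizontal segments, called
{\it bars}.  Two bars {\it see} each other when they are joined by a vertical
strip of positive width that meets no other bar.  The graphs obtained by using
one bar for each vertex are the {\it bar visibility graphs}, and they are well
understood.

\begin{theorem}[\cite{TT,Wis}]\label{char}
The bar visibility graphs are the graphs that can be drawn in the plane without
crossings so that every cut-vertex lies on the unbounded face.
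\end{theorem}

Chang, Hutchinson, Jacobson, Lehel, and West~\cite{CHJLW} extended the model to
all graphs, and Axenovich, Beveridge, Hutchinson, and West~\cite{ABHW} extended
it to digraphs.

\begin{definition}[\cite{ABHW,CHJLW}]
In a \emph{$t$-bar representation} of a graph, each vertex owns at most $t$
bars, and $uv$ is an edge exactly when a bar of $u$ sees a bar of $v$.  For a
digraph, $uv$ is an arc exactly when a bar of $u$ sees a bar of $v$ above it.
The \emph{bar visibility number} $b(G)$ is the least $t$ for which $G$ has such
a representation.
\end{definition}

A {\it $t$-split} of $G$ is a graph having at most $t$ {\it copies} of each
vertex of $G$, in which edges join only copies of adjacent vertices and every
edge of $G$ is represented.  If some $t$-split of $G$ is a bar visibility
graph, then $b(G)\le t$.  The {\it thickness} of $G$ is the least number of
planar graphs, called {\it layers}, into which its edges can be partitioned.
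A graph with thickness $t$ has a planar $t$-split.  Heawood~\cite{Hea} deduced
from Euler's Formula that graphs with planar $t$-splits are $6t$-colorable, and
for splits this is sharp.

\begin{theorem}[\cite{Hea,JR,Wes}]\label{empire}
For $t\ge2$, the complete graph $K_{6t}$ has a planar $t$-split.
\end{theorem}

Euler's Formula gives the exact value of $b(G)$ for $K_n$ with $n\ge7$, where
it is $\CL{n/6}$~\cite{CHJLW}, and for complete bipartite graphs, as shown by
Cao, West, and Yang~\cite{CWY}.  In this paper, we study three further problems
in which Euler's Formula suggests the answer.

Deleting edges can increase the bar visibility number, because unwanted
visibilities must be blocked.  Nevertheless, it was conjectured in~\cite{CHJLW}
that $b(G)\le\CL{n/6}$ for every graph with $n\ge7$ vertices.  The bound
$\CL{n/6}+2$ was proved there, and Feng, West, and Yang~\cite{FWY} lowered it
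to $\CL{n/6}+1$.  In Section~2 we prove the conjecture for all sufficiently
large $n$ (Theorem~\ref{nvertex}).

For the transitive tournament $T_n$, the upper bound of~\cite{ABHW} and the
lower bound of Feng, Ge, West, and Yang~\cite{FGWY} place $b(T_n)/n$
asymptotically between $(3-\sqrt7)/2\approx0.177$ and $3/14\approx0.214$.
In Section~3 we prove that the lower bound is the true limit
(Theorem~\ref{tourn}).

Ringel's Earth--Moon problem~\cite{Rin}, in its general form, asks for the
largest chromatic number of a graph with thickness $t$ (see~\cite{Hut}).  For
$t=2$ the published bounds are $9$ and $12$ (see~\cite{Sze} for recent work).
For $t\ge3$ they are $6t-2$ and $6t$, the lower bound holding because
$K_{6t-2}$ has thickness $t$~\cite{AG}.  In Sections~4 and~5 we prove that
$6t-1$ colors suffice when $t$ is large (Theorem~\ref{moon}).  Thus for large
$t$, every graph with $6t$ vertices has a $t$-bar representation, while no graph
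with chromatic number $6t$ has thickness $t$.

The thresholds in our proofs are very large.  We do not settle the conjecture
of~\cite{CHJLW} for small $n$, and we do not decide between $6t-2$ and $6t-1$.

Several of our tools come from earlier work.  Hanging the blocks of a split on
spare copies is the idea behind the bound in~\cite{FWY}.  Paths joined to two
further vertices, used in Section~3, are the building blocks
in~\cite{BH,CHJLW}.  The count giving $(3-\sqrt7)/2$ first appeared in the
lower bound of Dillencourt, Eppstein, and Hirschberg~\cite{DEH} on the geometric
thickness of $K_n$.  Isolating near-cliques and adding edges among their outside
neighbors follows Reed~\cite{Reed} (see also~\cite{MR}).  Our choice of a set to
be colored first is modeled on the arguments of Kostochka and Yancey~\cite{KY}
and Kelly and Postle~\cite{KP}.

\section{The bar visibility number of $n$-vertex graphs}

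A plane split {\it exposes} a vertex if some copy of that vertex lies on the
unbounded face.  A vertex with fewer than $t$ copies can be exposed by adding an
isolated copy.  The first lemma shows that vertices with connected neighborhoods
need not be exposed.

\begin{lemma}\label{repair}
Let $F$ be a plane $t$-split of $G$ that exposes each vertex of a set $X$ and
represents each edge of a set $M$ exactly once.  Suppose that for each
$v\notin X$, the set $N_G(v)$ has at least two vertices and induces a connected
subgraph of $G-M$.  Then $G$ has a plane $t$-split with the same two properties
in which all cut-vertices and cut-edges lie on the unbounded face.  In
particular, $b(G)\le t$.
\end{lemma}

\begin{proof}
Consider planar graphs $F^+$ with a vertex $z$ such that $F^+-z$ is a $t$-split
of $G$ representing each edge of $M$ once, and $z$ is adjacent to a copy of each
vertex of $X$.  Such graphs exist; choose one with the fewest blocks.

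Suppose that some block $B$ avoids $z$ and contains exactly one cut-vertex $x$,
a copy of $v$.  Obtain $F_0$ from $F^+$ by deleting $V(B)-\{x\}$.  We find edges
$x'y'$ in $B$ and $x''y''$ in $F_0$, where $x'$ and $x''$ are copies of $v$,
such that either $y''=z$ or $y'$ and $y''$ are copies of vertices adjacent in
$G-M$.  This is immediate if $z$ is adjacent to a copy of $v$.  Otherwise
$v\notin X$.  Let $S$ and $S_0$ be the sets of neighbors of $v$ whose edges to
$v$ are represented in $B$ and in $F_0$, respectively.  These sets are nonempty
and have union $N_G(v)$.  By hypothesis some edge of $G-M$ has one end in $S$
and the other in $S_0$, which provides the two edges.

Now take $B$ and $F_0$ as disjoint graphs, identify $x'$ with $x''$, and add the
edge $y'y''$.  The result is planar, since $B$ can be drawn with $x'y'$ on its
outer boundary and placed alongside $x''y''$.  No vertex has gained a copy, and
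no edge of $M$ has been repeated.  Since $B$ has merged with the block
containing $x''y''$, this contradicts the choice of $F^+$.

Hence every block in the component of $z$ contains $z$, and every other
component is a single block.  Draw the components side by side with $z$ on the
unbounded face, and delete $z$.  The neighbors of $z$ now lie on the unbounded
face.  Let $x$ be a cut-vertex or cut-edge of a resulting component $C$.  If $C$
was a component of $F^+$, then it is a single edge.  Otherwise, each component
of $C-x$ contains a neighbor of $z$, so the walk around the outside of $C$
passes through $x$.
\end{proof}

\begin{theorem}\label{nvertex}
If $n$ is sufficiently large, then $b(G)\le\CL{n/6}$ for every $n$-vertex graph
$G$.
\end{theorem}

\begin{proof}
By adding isolated vertices, we may assume $n=6t$.  Let $U$ be the set of
vertices with degree at most $t$, and let $G'=G-U$.  Call a vertex {\it rich} if
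it has fewer than $t/10$ nonneighbors.

\smallskip
{\bf Case 1:} {\it $|U|\ge6$.}
By Theorem~\ref{empire}, $G'$ has a planar $(t-1)$-split.  Add an isolated copy
of each vertex, and apply Lemma~\ref{repair} with $X=V(G')$.  For each edge $uv$
with $u\in U$ and $v\notin U$, attach a new copy of $u$ as a leaf at a copy of
$v$ on the unbounded face.  Represent each edge within $U$ by a new isolated
edge.  Each vertex of $U$ receives at most $t$ copies, and Theorem~\ref{char}
applies.

\smallskip
{\bf Case 2:} {\it $|U|\le5$, and the neighborhood in $G'$ of some rich vertex
induces a disconnected graph.}
Partition that neighborhood into nonempty sets $A$ and $B$ with no edges between
them, and let $C=V(G)-A-B$.  Note that $|C|\le t/10+6$.  Vertices of $A\cup B$
have degree more than $t$, so $|A|,|B|\ge t-|C|$.  Thus $G[A]$ and $G-A$ each
have at most $5t+|C|$ vertices; split them using Theorem~\ref{empire}.
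Represent the edges joining $A$ and $C$ by disjoint stars centered at new copies
of the vertices of $C$.  Each vertex now has at most $(5t+|C|)/6+1+|C|$ copies,
which is less than $t$.  Hence we can expose every vertex and apply
Lemma~\ref{repair}.

\smallskip
{\bf Case 3:} {\it Neither case above holds.}
For each $u\in U$ having at least two rich neighbors, list those neighbors and
call each consecutive pair a {\it link} of $u$.  Let $M$ be the set of links
that are not edges of $G$, and let $G^+=G'+M$.  Let $X_0$ be the set of vertices
that are the only rich neighbor of some vertex of $U$, so $|X_0|\le|U|\le5$.
Let $X$ consist of $X_0$ and the vertices of $G'$ that are not rich.  We seek a
plane $t$-split of $G^+$ that exposes $X$.

Let $P$ be a plane split of $K_{6t}$ that has $t$ copies of each vertex and
represents each edge once.  Call the vertices of $K_{6t}$ {\it positions}.  The
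neighborhoods of the copies of one position partition the other $6t-1$
positions.  Hence at least $t/7$ of these copies have degree at most $6$, and
some copy has degree at least $5$.  If $U\ne\emptyset$, then fix a copy $z$ with
degree at least $5$, assign its position to a vertex of $U$, and assign positions
of its neighbors to the vertices of $X_0$.  Assign the remaining positions to
the remaining vertices of $G$ by a random bijection.

Let $v$ be a vertex of $G'$ that is not rich, and condition on its position.
At least $t/7-6$ of its copies have at most six neighbors, all in free
positions, and these sets of positions are disjoint.  The nonneighbors of $v$
occupy a uniformly random set of at least $t/10-6$ free positions.  A set formed
by choosing free positions independently with probability $1/200$ is smaller
than this with probability at least $1/2$.  By monotonicity, the probability
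that no copy of $v$ is adjacent only to nonneighbors of $v$ is therefore at most
$2(1-200^{-6})^{t/7-6}$.  This is less than $1/n$, so some assignment gives
every such $v$ a copy of that kind.

Delete from $P$ the copies of vertices of $U$ and all edges not representing
edges of $G^+$.  Make the face that contained $z$ unbounded (if $z$ was defined),
and move all isolated copies into the unbounded face.  This split exposes $X$.
For a rich vertex $v$, the set $N_{G'}(v)$ induces a connected subgraph of $G'$,
and every other rich vertex has a neighbor in it.  Hence Lemma~\ref{repair}
applies to $G^+$, $X$, and $M$.

It remains to insert $U$ into the split given by the lemma.  For each link $vw$
of a vertex $u$, join a new copy of $u$ to both ends of an edge representing
$vw$, drawing the path alongside that edge.  If $vw\in M$, then let the first
such path replace the edge.  A new copy is a cut-vertex only when its path is
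the sole replacement for a cut-edge, and then it lies on the unbounded face.
The other edges at $U$ lead to $X\cup U$, and we represent them as in Case~1.
Each vertex of $U$ receives at most $t$ copies, and Theorem~\ref{char} applies.
\end{proof}

\section{The bar visibility number of $T_n$}

The tournament $T_n$ has vertices $1,\dots,n$ and arcs $ij$ for $i<j$.  We first
recall the lower bound of~\cite{FGWY}.  Consider a $t$-bar representation with
$t\le n/2$ and $N$ bars, of which $N'$ belong to the first $t$ or last $t$
vertices.  Add one long bar below everything and one above.  The visibility
graph of the bars is planar, so it has at most $3N$ edges.  Choose a downward
visibility from each bar of the first $t$ vertices and an upward visibility from
each bar of the last $t$.  These $N'$ edges can represent only arcs within one
of the two extreme sets.  Hence
\[
\binom n2-2\binom t2\le 3N-N'\le 3tn-2t^2,
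\]
which yields $t\ge(\frac{3-\sqrt7}2-o(1))n$.

For the upper bound, we place all bars of vertex $i$ at height $i$.  Every
visibility is then permitted, and we only need each arc to appear.  We use three
kinds of pieces, placed side by side.

\begin{definition}\label{pieces}
In each piece below, the listed vertices are distinct.

A {\it strip} has {\it poles} $a$ and $a'$ and {\it middle} vertices
$y_1,\dots,y_r$, with $a<y_j<a'$ for all $j$.  The bar of $y_j$ spans
$[3j-2,3j+2]$, and the bars of the poles span $[0,3r+3]$.  The strip
{\it supplies} the pairs $ay_j$, $y_ja'$, and $y_jy_{j+1}$.

A {\it loaded strip} also has vertices $z_1,\dots,z_{r-1}$, its {\it load},
lying above $a$ and below all middle vertices.  The bar of $z_j$ spans
$[3j+\frac12,3j+\frac52]$.  In addition to the pairs above, it supplies $az_j$,
$z_jy_j$, and $z_jy_{j+1}$.

A {\it pyramid} has {\it steps} $z_1>\dots>z_r$ and two poles above $z_1$.  The
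bar of $z_j$ spans $[-j,j]$, and the bars of the poles span $[-r,0]$ and $[0,r]$.
It supplies the pairs consisting of a step and a pole.
\end{definition}

The two bars of any supplied pair see each other.  We will combine the pieces
fractionally and then round, using Kahn's form of the
Frankl--R\"odl--Pippenger Theorem.

\begin{theorem}[\cite{Kahn}]\label{nibble}
For all $r$ and $\eta>0$, there exists $\delta>0$ with the following property.
Give nonnegative weights with total $w$ to the edges of a hypergraph whose edges
have size at most $r$.  If the weight on edges containing any one element is at
most $1$, and the weight on edges containing any two elements is at most
$\delta$, then there are at least $(1-\eta)w$ pairwise disjoint edges.
\end{theorem}

\begin{theorem}\label{tourn}
$b(T_n)=\left(\frac{3-\sqrt7}{2}+o(1)\right)n$.
\end{theorem}

\begin{proof}
Let $c=\sqrt7-1$, so $c^2=6-2c$ and $1/(4+c)=(3-\sqrt7)/2$.  Fix a large integer
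$k$.  Since surplus vertices can be deleted from our representation, we may
assume $n=4t+\CL{ct}$, where $t$ is a multiple of $k$ tending to infinity.  It
suffices to prove $b(T_n)\le t+O(n/\sqrt k)$, with an absolute implied constant.

Partition the vertices into consecutive intervals $V_1,\dots,V_5$ with sizes
$t,t,\CL{ct},t,t$.  Divide $V_1$ and $V_5$ into equal consecutive {\it cells}
$L_1,\dots,L_k$ and $R_1,\dots,R_k$, respectively.  A strip has {\it type}
$(p;q,q';p')$ if its poles lie in $V_p$ and $V_{p'}$ and its middle vertices
alternate between $V_q$ and $V_{q'}$.  We use strips with $4k$ middle vertices,
loaded strips with $2k$ middle vertices, and pyramids with $6k$ steps.  Each
piece then supplies between $12k-4$ and $12k$ pairs.

Giving {\it mass} $\mu$ to a family of pieces means weighting its members
equally so that the weighted number of middle vertices (or steps) is $\mu t^2$.
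Give the following positive masses to families of unloaded strips.
\[
\begin{array}{c|ccccc}
\text{type}&(1;2,2;3)&(1;2,3;4)&(1;3,3;4)&(1;2,4;5)&(2;3,3;4)\\ \hline
\text{mass}&(3-c)/4&2c-3&c-3/2&2-c&(9-5c)/4
\end{array}
\]
Let $\lambda_3=(3-c)/4$ and $\lambda_4=(c-1)/4$, so $\lambda_3+\lambda_4=1/2$.
For $q\in\{3,4\}$, give mass $2\lambda_q/k^2$ to each of the following families:
\begin{itemize}
\item for $i<j$, the loaded strips of type $(1;q,q;q+1)$ with lower pole in
$L_i$ and load in $L_j$;
\item for $i+j\le k$, the pyramids with steps in $L_i$ and poles in $V_q$ and
$R_j$.
\end{itemize}
Finally, add the image of every family under the reflection $v\mapsto n+1-v$,
with the same mass.  In particular, the last two masses in the table are doubled.

We compute the weighted numbers of supplied pairs, in units of $t^2$.  We ignore
factors $1-O(1/k)$ that are at most $1$; these come from the ends of strips and
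from having only $\binom k2$ choices for $(i,j)$.

Distinct cells of $V_1$ are joined by $1/k^2$ units, from loaded strips.  Cells
$L_i$ and $R_j$ are joined by $1/k^2$ units, from pyramids when $i+j\le k$ and
from reflected pyramids when $i+j\ge k+2$.  For $q\in\{3,4\}$, the unreflected
loaded strips and pyramids join $L_i$ to $V_q$ by
\[
\frac{2\lambda_q}{k^2}\bigl[(k-i)+2(i-1)+(k-i)\bigr]=\frac{4\lambda_q(k-1)}{k^2}
\]
units, where the three terms count lower poles, loads, and steps.  This does not
depend on $i$.  Hence in each row below the weight is spread evenly over the
pairs.
\[
\begin{array}{c|l}
V_1V_2&\frac{3-c}4+(c-\frac32)+(2-c)+\lambda_4=1\\[3pt]
V_1V_3&(c-\frac32)+(c-\frac32)+4\lambda_3=c\\[3pt]
V_1V_4&(2-c)+4\lambda_4=1\\[3pt]
V_2V_2&\frac{3-c}4+\lambda_4=\frac12\\[3pt]
V_2V_3&\frac{3-c}4+(2c-3)+(c-\frac32)+(c-\frac32)+\frac{9-5c}2+\lambda_3=c\\[3pt]
V_2V_4&2(c-\frac32)+2(2-c)=1\\[3pt]
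V_3V_3&2(c-\frac32)+\frac{9-5c}2+2\lambda_3=3-c=\frac{c^2}2
\end{array}
\]
The other cases follow by reflection.  Thus every pair is supplied with weight at
most $1+o(1)$, and the sum over all pairs is $(1-O(1/k))\binom n2$.

Next count the bars other than poles.  The cell $L_i$ has $(i-1)/k^2$ units in
loads and $(k-i)/k^2$ in steps.  Each middle vertex in $V_2$ has its lower pole
in $V_1$, so $V_2$ has $1$ unit, by the first row.  The set $V_3$ has
$(2c-3)+(3-c)=c$ units.  Hence each vertex has weight at most $t$ in such bars.

Form a hypergraph whose elements are the pairs of vertices together with $t$
{\it tokens} for each vertex.  An edge consists of the pairs supplied by a piece
and one token for each vertex of the piece other than the poles.  Divide the
weight of each piece equally among the choices of tokens.  Every element has
weight at most $1+o(1)$.  Requiring two given elements fixes at least three of
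the choices of vertices and tokens, each made among $\Omega(t)$ options for fixed
$k$.  Since the total weight is $O(t^2)$, the weight containing two given
elements tends to $0$.

Rescale the weights by $1-o(1)$ and apply Theorem~\ref{nibble} with $\eta=1/k$.
We obtain pieces with disjoint tokens and disjoint supplied pairs that supply all
but $O(n^2/k)$ pairs.  Each vertex has at most $t$ bars that are not poles.  It
is a pole at most $n/(2k)$ times, since a pole lies in at least $2k$ pairs
supplied by its piece.

The unsupplied pairs form a graph with $O(n^2/k)$ edges.  Its vertices can be
ordered so that each has $O(n/\sqrt k)$ earlier neighbors.  For each vertex $v$,
use one new long bar for $v$ and one short bar for each later neighbor, with the
short bars over disjoint parts of the span of the long bar.  This supplies the
remaining pairs with $O(n/\sqrt k)$ more bars per vertex.
\end{proof}

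\section{General approach to the Earth--Moon problem}

Henceforth let $k=6t-1$ and $\ell=k^{1/30}$.  Asymptotic notation refers to
$t\to\infty$, with absolute implied constants.  Suppose that some graph with
thickness at most $t$ is not $k$-colorable, and let $G$ be one with the fewest
vertices.  Let $V=V(G)$ and $n=|V|$.  Write $e(X)$ for the number of edges within
$X$, and $e(X,Y)$ for the number joining disjoint sets $X$ and $Y$.

Let $x(v)=d(v)-k$ and $x(X)=\sum_{v\in X}x(v)$.  Minimality yields $x(v)\ge0$.
Euler's Formula yields $e(X)\le t(3|X|-6)$ when $|X|\ge3$.  Hence $x(V)<n$, and
any $k+1$ vertices contain at least $3t$ nonadjacent pairs.

\medskip
{\bf The plan:}
We locate sets that are nearly cliques of size $k$, called clusters.  We then
choose a proper subset $H$ of $V$ that sends few edges to the clusters it does
not contain.  Using the planar layers, we add edges to $G[H]$ before coloring it,
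so that few colors are blocked on almost all of any such cluster.  Finally, we
color the other vertices one at a time and the main parts of the clusters last.
Whenever another color threatens to become blocked on a cluster, we use it there
at once.

\medskip
We need a theorem of Kelly and Postle.  For a list assignment $L$, a graph is
{\it $L$-critical} if it is not $L$-colorable but all its proper subgraphs are.

\begin{theorem}[\cite{KP}]\label{KP}
There exists $\varepsilon>0$ such that the following holds for large $k$.  If all
lists in $L$ have size $k$, and $q\le k+1-\log^{10}(k+1)$, then every
$L$-critical graph not containing $K_{q+1}$ has average degree at least
$k+\varepsilon(k-q)-1$.
\end{theorem}

From now on, let $q=k-\CL{\ell^2}$.

\begin{lemma}\label{sparse}
If $Y\subseteq V$ and $Y$ contains no $q$-clique, then
$x(Y)+e(Y,V-Y)\ge(\varepsilon\ell^2-1)|Y|$.
\end{lemma}

\begin{proof}
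Let $\theta=k+\varepsilon\ell^2-1$.  We claim that each nonempty $T\subseteq Y$
has a nonempty subset $T'$ with $2e(T')+2e(T',V-T)\ge\theta|T'|$.  Fix a proper
coloring of $G-T$ with colors $1,\dots,k$.  Take independent vertices
$z_1,\dots,z_k$ with disjoint lists of size $k$.  For each coloring $\psi$ of
them from their lists, add a copy of $G[T]$ in which every list is
$\{\psi(z_1),\dots,\psi(z_k)\}$.  Join each copy of $v$ to $z_j$ when $v$ has a
neighbor in $V-T$ with color $j$.

A list coloring of this graph would give a $k$-coloring of $G$, so it has none.
It also contains no $K_{q+1}$.  By Theorem~\ref{KP}, it has a subgraph with
average degree at least $\theta$.  Every edge meets exactly one copy of $T$, so
the part of this subgraph in some copy gives $T'$.

Starting with $T=Y$, repeatedly delete $T'$ from $T$.  Summing the inequalities
yields $2e(Y)+2e(Y,V-Y)\ge\theta|Y|$.  The left side equals
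$k|Y|+x(Y)+e(Y,V-Y)$.
\end{proof}

\begin{definition}\label{cluster}
Fix a maximal family of disjoint $q$-cliques.  A member $C$ is {\it good} if
$x(C)\le\ell^2k$, and otherwise it is {\it bad}.  For good $C$, the {\it cluster}
$D$ consists of all vertices having at most $2\ell^{27}$ nonneighbors in $C$.
Its {\it body} is $Q=\{v\in C: x(v)\le k/10\}$, and its {\it deficiency} is
$r(D)=k+1-|D|$.  A vertex is {\it shared} if it lies in more than one cluster.
Let $W$ be the set of vertices in no body, and let $R$ be the set of vertices in
no cluster.
\end{definition}

At most $3\ell^2k$ edges leave a good clique $C$, so $|D-C|=O(\ell^2)$.  Also
$|C-Q|\le10\ell^2$.  Since $k=\ell^{30}$, we have
\begin{equation}\label{basic}
|Q|=k-O(\ell^2),\quad |D-Q|=O(\ell^2),\quad e(Q,V-Q)=O(\ell^2k),\quad
e(D)=\binom{|D|}2-o(k).
\end{equation}
The last estimate forces $|D|\le k$, so $r(D)\ge1$.  A shared vertex has degree
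at least $(2-o(1))k$.  Hence no body meets another cluster, and $D-Q\subseteq W$.
Let $N$ be the number of clusters, and let $\rho=\sum_D r(D)$, so $\rho\ge N$.

\begin{lemma}\label{rest}
$|R|=O(k\rho/\ell^2)$.
\end{lemma}

\begin{proof}
The bad cliques contain at most $n/\ell^2$ vertices.  Delete their vertices from
$R$ to obtain a set $Y$, which contains no $q$-clique.  A vertex $v$ in a bad
clique has at most $x(v)+\ell^2+2$ neighbors in $Y$.  A vertex $v$ in a cluster
$D$ has at most $x(v)+r(D)+\nu$, where $\nu$ is the number of its nonneighbors in
$D$.  Using one such bound for each vertex outside $Y$, we obtain
$x(Y)+e(Y,V-Y)=O(n+k\rho)$.  Lemma~\ref{sparse} now gives
$|R|=O((n+k\rho)/\ell^2)$.  The claim follows, since $n\le k\rho+|R|$.
\end{proof}

For $u\in W$, let $d^*(u)$ be the number of neighbors of $u$ in bodies, and let
$g(u)=\ell+d^*(u)/\ell^3$.  Given a set $H$, call a cluster {\it active} if its
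body is disjoint from $H$.

\begin{lemma}\label{core}
There is a proper subset $H$ of $V$ with the following properties.
\begin{enumerate}
\item[(a)] $H$ contains all shared vertices and all bodies that it meets.
\item[(b)] The vertices of $W-H$ can be ordered so that each vertex $u$ has fewer
than $k-g(u)$ neighbors that lie in $H$ or precede it.
\item[(c)] Each active cluster $D$ with body $Q$ satisfies
$e(Q,H-D)\le0.8\,r(D)k$, unless $|D|=k$, $D\cap H=\emptyset$, and
$e(D,H)\le1.01k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We give weights to the bodies and to the vertices of $W$.  Shared vertices have
weight $0$, and any other $u\in W$ has weight $k-g(u)$.  Consider a cluster with
size $m$ and deficiency $r$ that has $h$ shared vertices and $s$ other vertices
outside its body.  Give its body the weight
\[
m(m-1)+k(1.01r+1-h/2-s).
\]
Write $w(X)$ for the total weight of a union $X$ of bodies and vertices of $W$.

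We have $m(m-1)+kr=mk+r(r-1)\ge mk$.  Also $|R|+\sum_D(m-h/2)\ge n$ and
$kN\ge n-|R|$.  Therefore
\[
w(V)\ge(k+1)n+0.01k\rho-|R|-\sum_{u\in W}g(u).
\]
By~\eqref{basic}, the last sum is at most $\ell|R|+O(\ell^3N)+O(kN/\ell)$.  By
Lemma~\ref{rest}, the subtracted terms total $O(k\rho/\ell)$.  Hence
$w(V)\ge(k+1)n>2e(V)$.

Among unions of bodies and vertices of $W$, let $H$ be a largest one maximizing
$2e(H)-w(H)$.  This quantity is $0$ for $\emptyset$ and negative for $V$, so
$H\ne V$.  Every nonempty such union $T$ disjoint from $H$ satisfies
\begin{equation}\label{max}
2e(T)+2e(T,H)<w(T).
\end{equation}
This proves (a).  It also shows that each nonempty $T\subseteq W-H$ has a vertex
$u$ with fewer than $k-g(u)$ neighbors in $T\cup H$.  Putting $u$ last and
iterating proves (b).

For (c), let $T=D-H$ and $j=|D\cap H|$, so $h\le j=O(\ell^2)$.  Since $T$ omits
$j-h$ of the $s$ unshared vertices outside the body,
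$w(T)\le m(m-1)+k(1.01r+1-j/2)$.  By~\eqref{basic}, the left side of~\eqref{max}
is $m(m-1)-o(k)+2e(T,H-D)$.  Thus
\[
2e(T,H-D)\le(1.01r+1-j/2+o(1))k.
\]
If $r\ge2$ or $j\ge1$, then $e(T,H-D)\le0.8rk$.  Otherwise $|D|=k$, $T=D$, and
$e(D,H)\le1.01k$.
\end{proof}

\section{The chromatic number of graphs with thickness $t$}

Fix $H$ as in Lemma~\ref{core}.  The exceptional clusters in part (c) could
receive one color on a neighbor of every vertex, which they cannot afford.  We
prevent this by using the planarity of the layers.

\begin{definition}\label{dominant}
Given a coloring of $H$, a color is {\it dominant} for an active cluster $D$ with
body $Q$ if fewer than $\ell^{27}$ vertices of $Q$ have no neighbor of that color
in $H-D$.
\end{definition}

\begin{lemma}\label{planar}
There is a proper $k$-coloring of $G[H]$ in which each active cluster $D$ has at
most $r(D)-1$ dominant colors.
\end{lemma}

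\begin{proof}
Each dominant color accounts for $k-o(k)$ edges joining $Q$ and $H-D$.  Hence we
need only consider the active clusters with $|D|=k$, $D\cap H=\emptyset$, and
$e(D,H)\le1.01k$; call them {\it tight}.  Tight clusters are pairwise disjoint,
since shared vertices lie in $H$.

Let $G_1,\dots,G_t$ be the layers of $G$.  In $G_i$, keep only the edges within
$H$, within a tight cluster, or joining a tight cluster to $H$.  For each tight
$D$, contract each component $C$ of $G_i[D]$ to a vertex, and delete parallel
edges.  Let $n_C$ be the degree of this vertex; all its neighbors lie in $H$.  In
a planar embedding, form $\FL{n_C/2}$ disjoint pairs of consecutive neighbors.
Join the two vertices of each pair, and delete the contracted vertex.  The layer
remains planar.  We obtain a supergraph of $G[H]$ with vertex set $H$ and
thickness at most $t$.  By the minimality of $G$, it has a proper $k$-coloring.

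Fix a tight cluster $D$, and let $f=e(D,H)$.  Let $S_i=\sum(n_C-1)$, summed over
the components $C$ of $G_i[D]$ with $n_C\ge1$.  Give each such component its own
copies of its $n_C$ neighbors, and then identify one neighbor from each component
into a single vertex.  This produces a planar graph with at most $k+1+S_i$
vertices that contains all edges of $G_i$ within $D$ or joining $D$ to $H$.
Applying Euler's Formula and summing over $i$ yields
\[
e(D)+f\le t(3k-6)+3t+3\sum_i S_i.
\]
Since $t(3k-6)=\binom k2-1$, it follows from~\eqref{basic} that
$\sum_iS_i\ge(f-3t)/3-o(k)$.  Hence at least $(f-3t)/6-o(k)$ pairs were formed
for $D$, counted over all layers and components.

Fix a color.  Each pair contains a vertex not having that color, and this vertex
has an edge to the corresponding component in the corresponding layer.  These
edges are distinct.  The number of edges joining $D$ to vertices of the fixed
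color is therefore at most $5f/6+t/2+o(k)$, which is less than $0.93k$.  Thus $D$
has no dominant color.
\end{proof}

Fix this coloring of $H$.  The {\it test sets} of an active cluster $D$ with body
$Q$ are the following subsets of $Q$:
\begin{itemize}
\item the set $Q$ itself;
\item for each nondominant color, the vertices having no neighbor of that color
in $H-D$;
\item for each vertex outside $D$ having a neighbor in $Q$, its nonneighbors in
$Q$.
\end{itemize}
By Definitions~\ref{cluster} and~\ref{dominant}, every test set has at least
$\ell^{27}$ vertices.  We next reserve a few vertices in each body to receive
threatened colors.

\begin{lemma}\label{reserve}
Vertices in the bodies of the active clusters can be {\rm reserved} so that the
following hold.
\begin{enumerate}
\item[(a)] A reserved vertex has at most $\ell^6$ neighbors outside its body, and
none of them is reserved.
\item[(b)] Each body has at most $2\ell^{13}$ reserved vertices, and each test set
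$Z$ has at least $|Z|/(2\ell^{17})$.
\item[(c)] Each $u\in W$ has at most $g(u)$ reserved neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex in the body $Q$ of an active cluster {\it eligible} if it has at
most $\ell^6$ neighbors outside $Q$.  By~\eqref{basic}, all but $O(\ell^{26})$
vertices of $Q$ are eligible.  Select eligible vertices independently with
probability $\ell^{-17}$.  Reserve each selected vertex that has no selected
neighbor in another body.  This ensures (a).

The expected number of selected vertices outside $Q$ having a neighbor in $Q$ is
$O(\ell^{15})$.  By the Chernoff Bound, there are at most $\ell^{16}$ of them,
except with probability at most $e^{-\ell}$.  They then have at most $\ell^{22}$
neighbors in $Q$.  Given such a selection outside $Q$, a test set $Z$ has
$(1-o(1))|Z|$ vertices that will be reserved if selected.  Since
$|Z|\ell^{-17}\ge\ell^{10}$, the Chernoff Bound shows that each requirement in
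(b) fails with probability at most $2e^{-\ell}$.

For (c), split the neighbors of $u$ in bodies into at most $1+2d^*(u)/\ell^{17}$
groups of size at most $\ell^{17}$.  It suffices to require that each group have
at most $\ell$ selected vertices.  Each such requirement fails with probability
at most $1/\CL{\ell}!$, which is less than $e^{-\ell}$.

Each cluster has $O(\ell^2k)$ test sets, and vertices in bodies have degree at
most $1.1k$.  Hence each requirement involves at most $k^2$ random choices, and
each choice affects at most $k^3$ requirements.  Since $k^5e^{-\ell}\to0$, the
Lov\'asz Local Lemma provides an outcome satisfying all of them.
\end{proof}

\begin{theorem}\label{moon}
If $t$ is sufficiently large, then every graph with thickness at most $t$ is
$(6t-1)$-colorable.
\end{theorem}

\begin{proof}
We extend the coloring of $H$ to a proper $k$-coloring of $G$, contradicting the
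choice of $G$.  First color the vertices of $W-H$, one per step, in the order of
Lemma~\ref{core}(b).  Then finish the bodies of the active clusters, one per step.

For an active cluster $D$ with body $Q$, a color is {\it blocked} at $v\in Q$ if
it currently appears on a neighbor of $v$ outside $D$.  A color {\it threatens}
$D$ if it is blocked at $\ell^{10}/4$ or more reserved vertices of $Q$.  At the
start and after each step, we respond as follows.  If $Q$ is unfinished and a
nondominant color threatens $D$ but does not appear on $D$, then we give that
color to an uncolored reserved vertex of $Q$ at which it is not blocked.

We check that responses are always possible.  By Lemma~\ref{reserve}(a,b), at most
$8\ell^9$ colors ever threaten $D$, so at most $8\ell^9$ vertices of $Q$ are
colored by responses.  Also, a response blocks no color at any reserved vertex.
At the start, each nondominant color is unblocked on a test set, and hence at
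$\ell^{10}/2$ or more reserved vertices.  A later step uses any given color on at
most one vertex $u$.  If that color begins to threaten $D$ at this step, then $u$
lies outside $D$ and has a neighbor in $Q$.  At least $\ell^{10}/2$ reserved
vertices of $Q$ are not adjacent to $u$, and the color was previously blocked at
fewer than $\ell^{10}/4$ of them.  In both situations a suitable uncolored vertex
exists.

When we reach $u\in W-H$, it has fewer than $k$ colored neighbors, by
Lemmas~\ref{core}(b) and~\ref{reserve}(c).  Hence it can be colored.

It remains to finish a body $Q$.  At this point $D-Q$ is colored.  Let $Q'$ be the
set of uncolored vertices in $Q$, so $|Q'|=k-o(k)$.  Let $P$ be the set of
nondominant colors not appearing on $D$.  By Lemma~\ref{planar},
\[
|P|\ge k-(r(D)-1)-(|D|-|Q'|)=|Q'|.
\]
No color in $P$ threatens $D$, so each is unblocked at $\ell^{13}/4$ or more
vertices of $Q'$.  Each vertex of $Q'$ has at most $k/10+O(\ell^2)$ neighbors
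outside $D$, so at least $k/2$ colors in $P$ are unblocked there.

We seek distinct unblocked colors from $P$ for the vertices of $Q'$.  If there is
no such choice, then by Hall's Theorem some set $X\subseteq Q'$ has fewer than
$|X|$ available colors in total.  Thus $|X|>k/2$, and the set $J$ of colors in $P$
blocked at all vertices of $X$ satisfies $|J|>|P|-|X|\ge|Q'-X|$.  In particular
$J\ne\emptyset$, which forces $|Q'-X|\ge\ell^{13}/4$.  Now at least
$|X||J|>k\ell^{13}/8$ edges leave $Q$, contradicting~\eqref{basic}.  Hence every
body can be finished, and $G$ is $k$-colorable.
\end{proof}

\end{document}
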